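\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{fact}{Admissible covers}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\title[Uniformization by radicals in genus nine]
{Uniformization by radicals in genus nine:\\ a proof by one degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pirola, Rizzi and Schlesinger found a family of genus $9$ curves whose general
member is algebraically, but not rationally, uniformized by radicals, and
violates statement $S(4,2,9)$ of Abramovich and Harris. We give a short proof
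of their theorem. Pencils of degree at most four and maps onto irrational
curves are excluded together, by examining one member of the family: a genus
$4$ curve and a theta divisor meeting in four points.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. As in \cite{PRS}, \emph{general} means outside a countable
union of proper closed subvarieties. A smooth projective curve is
\emph{rationally uniformized by radicals} if it has a finite map to $\PP^1$ with
solvable monodromy group. It is \emph{algebraically uniformized by radicals} if
it is the image of such a curve. Statement $S(d,h,g)$ of Abramovich and Harris
\cite{AH} reads: if $C'\to C$ is a finite map of smooth curves, $C$ has genus
$g$, and $C'$ has a finite map of degree $\le d$ to a curve of genus $\le h$,
then so does $C$.

Zariski \cite{Z} proved that a general curve of genus $>6$ is not rationally
uniformized by radicals. Debarre and Fahlaoui \cite{DF} disproved $S(4,1,7)$
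using curves on the symmetric square of an elliptic curve; see \cite{KV} for
later work on these curves. Pirola and Schlesinger \cite{PS} used the same genus
$7$ curves to show that the two notions of uniformization differ. This note
concerns the next example.

Let $Y$ be a smooth curve of genus $2$ and $X=\Sym^2Y$. Let $H$ be the numerical
class of the curves $H_p=\{p+q:q\in Y\}$, and let $E=|K_Y|\subset X$.

\begin{theorem}[Pirola--Rizzi--Schlesinger {\cite[Theorem 5.1]{PRS}}]\label{main}
Consider the family of smooth genus $9$ curves $C\subset\Sym^2Y$ of class $3H+E$,
where $Y$ ranges over the curves of genus $2$. Its general member is
algebraically, but not rationally, uniformized by radicals, and is a
counterexample to $S(4,2,9)$.
\end{theorem}

The difficulty lies in the following statement.

\begin{proposition}\label{key}
Let $C$ be a general member of the family. If $C\to D$ is a map of degree
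$d\ge2$ onto a smooth curve, then $D\cong\PP^1$ and $d\ge5$.
\end{proposition}

\subsection*{The previous proof}
The only earlier proof I know is that of \cite{PRS}. There, irrational targets
are excluded by quoting a theorem on the endomorphism ring of the Jacobian of a
general curve in a linear system. Pencils of degree $\le4$ are excluded in two
cases. If the pencil is unique, the argument uses Reider's theorem, rational
connectedness, the symplectic form on generalized Kummer varieties, and a study
of auxiliary curves on $X$. If it is not unique, the argument uses the Kummer
quartic and a classification of the complete base-point-free $g^2_8$'s on a curve
of type $(4,4)$ on a quadric. The number of moduli of the family is computed by
deformation theory.

\subsection*{What is new}
We prove both halves of Proposition~\ref{key} by a single degeneration
(Sections \ref{special} and \ref{limit}), and we count the moduli by a
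countability argument (Section~\ref{family}). None of the ingredients just listed
is used. Besides textbook facts on curves, surfaces and permutation groups, we
need only that covers of curves have limits which are admissible covers. Bounding
gonality through such limits goes back to Harris and Mumford \cite{HM}; see
\cite{CS} for curves with two components.

The two remaining steps are not new: Zariski's count of branch points, as refined
in \cite{PS,PRS}, and the construction of the cover $C'\to C$. We prove both in
full, so no result of \cite{PRS} is assumed.

\section{The family}\label{family}

Let $S=J(Y)$. The map $\rho\colon X\to S$, $p+q\mapsto[p+q-K_Y]$, is the blow-up
of the origin, with exceptional curve $E$. We have
\[
K_X=E,\qquad \chi(\cO_X)=0,\qquad H^2=H\cdot E=1,\qquad E^2=-1 .
\]
Fix a Weierstrass point $w$, let $\Theta=\{[q-w]:q\in Y\}\subset S$, and put
$\Gamma_a=\rho^*(\Theta+a)$ for $a\in S$. Then $H_p+E=\Gamma_{[p-w]}$. Since
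$\Theta$ is a principal polarization, every divisor of class $H+E$ is linearly
equivalent to exactly one $\Gamma_a$. The hyperelliptic map of $Y$ induces a finite
map $\gamma\colon X\to\Sym^2\PP^1=\PP^2$, under which a line pulls back to the class
$2H$. In particular $H$ is ample.

We shall use the following observation several times.
\begin{itemize}
\item[$(*)$] If $F\subset X$ is a smooth irreducible curve with $F\cdot E=2$, then
the origin is the unique singular point of $\rho(F)$. In particular $\rho(F)$ is
not a translate of an elliptic curve, so the induced homomorphism $J(F)\to S$ is
surjective.
\end{itemize}

Let $T$ parametrize the pairs $(Y,C)$, where $C\subset\Sym^2Y$ is any effective
divisor of class $3H+E$. To have a universal family, we equip $Y$ with a
symplectic level $3$ structure; thus $Y$ varies in an irreducible threefold,
finite over the moduli space $M_2$. We have $C^2=14$, $C\cdot E=2$ and
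$C\cdot H=4$, so $C$ has arithmetic genus $9$. The family in Theorem~\ref{main} is
parametrized by the open set $T^\circ\subset T$ where $C$ is smooth and connected.

\begin{lemma}\label{moduli}
$T$ is irreducible of dimension $10$, the set $T^\circ$ is nonempty, and the
moduli map $T^\circ\to M_9$ has finite fibres.
\end{lemma}

\begin{proof}
Let $L$ have class $3H+E$. As $L-K_X$ is ample, Kodaira vanishing and Riemann--Roch
give $h^0(L)=6$. So $T$ is a $\PP^5$-bundle over a family of abelian surfaces over
an irreducible threefold. This proves the first claim.

By the theorem of the square there is $c\in S$ such that
$L\sim H_p+H_q+\Gamma_{c-\rho(p+q)}$ for all $p,q\in Y$. For general $p,q$ this
divisor misses any given point of $X$. So $|L|$ has no base points. Since $L^2>0$,
its general member is smooth and connected by Bertini's theorem.

Finally fix an abstract curve $C$, and consider the points of $T^\circ$ above it.
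By $(*)$, $S$ is a quotient of $J(C)$. There are countably many such quotients,
each with countably many principal polarizations, so by Torelli's theorem there
are countably many possible $Y$. For each $Y$ there are countably many
homomorphisms $J(C)\to S$. Each determines $\rho(C)$ up to translation, and the
translation is fixed by $(*)$. So the fibre is countable, hence finite.
\end{proof}

\section{A reducible member}\label{special}

Fix a curve $Y$ of genus $2$ with no map onto an elliptic curve; a general $Y$ will
do. By Riemann--Hurwitz, every map of $Y$ onto a smooth irrational curve is then an
isomorphism. Let $N\subset X$ be the preimage under $\gamma$ of a general line. It is
smooth and connected of class $2H$, so it has genus $4$ and $N\cdot E=2$.

\begin{lemma}\label{curve}
The curve $N$ is not hyperelliptic. Moreover there is $a\in S$ such that
$\Gamma=\Gamma_a$ is isomorphic to $Y$ and meets $N$ transversally in a set $Z$ of
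four points, and the following hold.
\begin{itemize}
\item[(a)] $h^0(N,\cO_N(Z))=1$.
\item[(b)] No nonzero principal divisor on $N$ is supported on $Z$.
\item[(c)] Every map of $N$ onto a smooth irrational curve is injective on $Z$ and
unramified at the points of $Z$.
\item[(d)] No nonconstant map $N\to\Gamma$ fixes a point of $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $N$ has a hyperelliptic involution $\tau$. The map
$z\mapsto\rho(z)+\rho(\tau z)$ factors through $\PP^1$, so it is a constant $c$.
Then $u\mapsto c-u$ preserves $\rho(N)$, and $c=0$ by $(*)$. Hence the ten fixed
points of $\tau$ lie over $2$-torsion points of $S$. But $N$ has at most two points
over the origin and, being general, none over the other fifteen. So $N$ is not
hyperelliptic.

For $a$ in a dense Zariski open set, $\Theta+a$ misses the origin and is transverse
to $\rho(N)$. Then $\Gamma_a\cong Y$, and $Z_a=N\cap\Gamma_a$ consists of
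$2H\cdot(H+E)=4$ points. We consider only such $a$. Note that a given point of $S$
lies on $\Theta+a$ only for $a$ on a curve. Two given distinct points both lie on
$\Theta+a$ only for finitely many $a$, because distinct translates of $\Theta$ meet
in a finite set.

(a) The restriction $\Pic^0S\to\Pic^0N$ is dual to the surjection $J(N)\to S$, so it
has finite kernel. Hence the classes $K_N-\Gamma_a|_N$ fill out a translate
$A\subset\Pic^2N$ of an abelian surface. The effective classes in $\Pic^2N$ form an
irreducible surface $W$. We have $W\neq A$, since $W$ contains a translate of $N$,
and $N$ generates the fourfold $J(N)$. So for $a$ in a dense Zariski open set,
\begin{equation}\label{indep}
h^0(K_N-Z_a)=0 .
\end{equation}
By Riemann--Roch this is equivalent to (a).

(b) Take a small ball $U\subset S$ on which \eqref{indep} holds, and write
$Z_a=\{z_1(a),\dots,z_4(a)\}$ with $z_i\colon U\to N$ holomorphic and nonconstant.
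Fix $m\in\ZZ^4$ with sum zero and, say, $m_1\ne0$. Choose $a\in U$ at which
$dz_1\neq0$. As $h^0(K_N)=4$, by \eqref{indep} some holomorphic $1$-form $\eta$ on $N$
vanishes at $z_2(a),z_3(a),z_4(a)$ but not at $z_1(a)$. The map
$\sum m_iz_i\colon U\to J(N)$ pulls $\eta$ back to $\sum m_iz_i^*\eta$, which is
nonzero at $a$. So this map is nonconstant, and $\sum m_iz_i$ is principal only on a
proper analytic subset of $U$.

(c) Up to isomorphism of the target, $N$ has only countably many maps $g$ onto
irrational curves. For targets of genus $\geq2$ this follows from the
de Franchis--Severi theorem, and elliptic targets are quotients of $J(N)$. Each $g$ has
finitely many ramification points, and the pairs $z\ne z'$ with $g(z)=g(z')$ form a
set of dimension $\le1$. By the remark preceding (a), condition (c) fails for $g$
only when $a$ lies on finitely many curves.

(d) Identify $\Gamma_a$ with $\Theta+a$. A nonconstant map $N\to\Theta+a$ has the form
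$v+a$, where $v$ is one of the finitely many nonconstant maps $N\to\Theta$
(de Franchis). If it fixes $z$, then $a=\rho(z)-v(z)$. So (d) fails only when $a$
lies in one of the sets $(\rho-v)(N)$, which have dimension $\le 1$.

We have excluded countably many proper analytic subsets of $U$, so some $a\in U$
satisfies all four conditions.
\end{proof}

The curve $C_0=N+\Gamma$ has class $2H+(H+E)=3H+E$. It is a stable curve of genus
$9$, and $(Y,C_0)\in T$.

\section{Proof of Proposition \ref{key}}\label{limit}

Let $M(d,h)\subset\overline M_9$ be the closure of the set of smooth curves having a
map of degree $d$ onto a smooth curve of genus $h$. By a \emph{component} of a nodal
curve we mean the normalization of an irreducible component. The properness of the
spaces of admissible covers gives the following statement; see \cite[\S4]{HM} for
$h=0$, and \cite[\S3]{Mo} or \cite[\S4]{ACV} for all $h$ and arbitrary ramification.

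\begin{fact}
Every curve in $M(d,h)$ is the stable model of a connected nodal curve $\widetilde C$
that has a finite map $f$ onto a connected nodal curve $D$ of arithmetic genus $h$,
with these properties:
\begin{itemize}
\item the degrees of the components of $\widetilde C$ over any one component of $D$
add up to $d$;
\item the nodes of $\widetilde C$ are exactly the points over the nodes of $D$, and
the two branches at a node map to the two different branches at its image.
\end{itemize}
\end{fact}

\begin{lemma}\label{nolimit}
Let $d\ge2$, and assume $h\ge1$ or $d\le4$. Then $C_0\notin M(d,h)$.
\end{lemma}

This implies Proposition~\ref{key}. Indeed, the stable curves form an irreducible
open subset of $T$, which maps to $\overline M_9$. By the lemma, the preimage of each
of these countably many sets $M(d,h)$ is a proper closed subset.

\begin{proof}
Suppose that $f\colon\widetilde C\to D$ is as above, with stable model $C_0$. Then
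$\widetilde C$ consists of $N$, $\Gamma$, four disjoint \emph{chains} of rational
curves, and some trees of rational curves, each attached at one point. There is one
chain for each $z\in Z$. It joins $z\in N$ to $z\in\Gamma$, and may be just a node.
Let $R$ be the component of $D$ under $N$, and $g\colon N\to R$ the induced map.

\smallskip
\emph{Step 1: the dual graph of $D$ is a tree.}
Suppose it contains a cycle, possibly a loop. Each component of $\widetilde C$ maps
onto a component of $D$, so paths in the dual graph of $D$ can be lifted. Thus any
edge over an edge of the cycle extends to a path, infinite in both directions, whose
image winds around the cycle. This path never backtracks, because its image does
not. So it cannot enter the attached trees. It therefore runs along the four chains
and passes through $N$.

Hence the cycle passes through $R$, entering and leaving at two distinct points
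$y,y'\in R$, and all the nodes over these points lie on the chains. That is,
$g^{-1}\{y,y'\}\subset Z$. If $R$ is rational, the divisor $g^*(y-y')$ contradicts
(b). If $R$ is irrational, (c) forces $\deg g=1$. Then $R$ has genus $4$, so no other
component lies over it, and $d=1$. This is again a contradiction.

Consequently the irreducible components of $D$ are smooth, and their genera add up
to $h$. Also, a connected subcurve of $D$ that does not contain $R$ meets $R$ in at
most one point.

\smallskip
\emph{Step 2: $h=0$.}
Suppose $R$ is irrational, so that no rational component maps onto $R$. If
$f(\Gamma)\neq R$, the union of $\Gamma$ and the four chains is connected, so its image
meets $R$ in just one point. Then $g(Z)$ is a point, contradicting (c). If
$f(\Gamma)=R$, then $f|_\Gamma$ is an isomorphism by the choice of $Y$, and the two ends
of each chain have the same image in $R$. Then $(f|_\Gamma)^{-1}\circ g$ fixes $Z$
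pointwise, contradicting (d).

So $R$ is rational. An irrational component of $D$ would now be covered by $\Gamma$
alone, with degree $d\ge2$, contrary to the choice of $Y$. Hence $h=0$, and so $d\le4$
by assumption.

\smallskip
\emph{Step 3: counting sheets.}
We have $\deg g\ge3$ because $N$ is not hyperelliptic, and $\deg f|_\Gamma\ge2$. As
$d\le4$, it follows that $f(\Gamma)\ne R$. Let $y\in R$ be the node of $D$ that separates
$R$ from $f(\Gamma)$. Each of the four chains contains a point over $y$. As $d\le4$, these
four points make up the whole fibre $f^{-1}(y)$, and each is unramified. The chains
meet $N$ only in $Z$, so $g^*(y)\le Z$. Since $g^*(y)$ moves in a pencil, this
contradicts (a).
\end{proof}

\section{Zariski's count}

Inequality \eqref{zar} below is Zariski's \cite{Z}. For the refinement in degree $8$
compare \cite[Proposition 3.1]{PS}. The parity argument in degree $5$ is that of
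\cite[Proposition 4.3]{PRS}.

\begin{lemma}\label{count}
Let $C$ have genus $9$. A map $C\to\PP^1$ of degree $d\ge5$ whose monodromy group $G$
is primitive and solvable has at most $12$ branch points.
\end{lemma}

\begin{proof}
By Galois's theorem on primitive solvable groups, $d=p^k$ is a prime power, $G$ is a
group of affine transformations of $\FF_p^k$, and the stabilizer $G_0$ of the origin
acts irreducibly. Let $\sigma_1,\dots,\sigma_r\ne1$ be the local monodromies, with
product $1$. Let $b_i$ be $d$ minus the number of orbits of $\sigma_i$. Riemann--Hurwitz
gives $\sum b_i=2d+16$. Now $\sigma_i$ moves at most $2b_i$ points and, being affine,
fixes at most $d/p$. Thus
\begin{equation}\label{zar}
2b_i\ \ge\ d-d/p\ \ge\ d/2 .
\end{equation}
Suppose $r\ge13$. Then $13d/4\le2d+16$, so the prime power $d$ is at most $11$. Hence
some $b_j\le38/13<3$, and $\sigma_j$ moves at most four points. So $d-d/p\le4$, which
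leaves $d=5$ and $d=8$.

If $d=5$, then all $b_i\ge2$ and $\sum b_i=26$, so $r=13$ and all $b_i=2$. Each
$\sigma_i$ then has the form $x\mapsto c_i-x$ on $\FF_5$. A product of thirteen such maps
is not the identity.

If $d=8$, take a fixed point of $\sigma_j$ as the origin, so that
$\sigma_j\in G_0\subset\mathrm{GL}_3(\FF_2)$. A minimal normal subgroup $P$ of the solvable
group $G_0$ has prime power order. Its fixed subspace is $G_0$-stable and proper, hence
zero. So $P$ fixes none of the seven nonzero vectors, and must be generated by a
$7$-cycle on them. As $G_0$ normalizes $P$, it acts on these seven vectors by affine
maps of $\FF_7$. Hence $\sigma_j$ fixes at most one of them, although it moves at most
four. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $(Y,C)\in T^\circ$ be general, and let $\pi\colon Y\times Y\to X$ be the quotient map.
Following \cite{DF,PS,PRS}, let $C'$ be the normalization of an irreducible component
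of $\pi^{-1}(C)$. It maps onto $C$, so it has genus $\ge9$ and is not a fibre of the first
projection. That projection therefore gives a finite map $C'\to Y$, of degree
\[
e\ \le\ \pi^*C\cdot(\{p\}\times Y)\ =\ C\cdot H_p\ =\ 4 .
\]
Its composite with the hyperelliptic map $Y\to\PP^1$ has monodromy group contained in
the solvable group $\mathfrak S_e\wr\mathfrak S_2$. So $C$ is algebraically uniformized by
radicals. By Proposition~\ref{key}, $C$ has no finite map of degree $\le4$ to a curve of
genus $\le2$, whereas $C'$ has one. So $C$ is a counterexample to $S(4,2,9)$.

Suppose finally that some finite map $C\to\PP^1$ has solvable monodromy. Choose a maximal
proper subfield of $\CC(C)$ containing $\CC(\PP^1)$. It defines a map $C\to D$ of degree
$d\ge2$ with primitive solvable monodromy. By Proposition~\ref{key}, $D\cong\PP^1$ and
$d\ge5$. By Lemma~\ref{count} this map has at most $12$ branch points. By Riemann's
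existence theorem, the curves admitting such a map lie in countably many subvarieties of
$M_9$ of dimension at most $12-3=9$. By Lemma~\ref{moduli}, their preimages are proper
subvarieties of $T^\circ$, which a general $(Y,C)$ avoids. Hence $C$ is not rationally
uniformized by radicals. \qed

\end{document}
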